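\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Linf}{\mathrm{L}^\infty}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Operator amenability of quantum group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a locally compact quantum group with unbounded antipode whose
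convolution algebra is operator amenable, and an amenable, co-amenable Kac
algebra whose convolution algebra is not. Thus both implications fail in the
conjectured quantum version of the theorems of Johnson and Ruan. To this end,
we show that operator amenability with constant $1$ survives cocycle twisting,
and we determine which bicrossed products of countable groups have an operator
amenable convolution algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and context}
Amenability of a locally compact group $G$ can be read off from either of two
algebras. By a theorem of B.\ E.\ Johnson \cite{johnson}, it is equivalent to
amenability of $\Lone(G)$, which for this algebra is the same as operator
amenability. By a theorem of Z.-J.\ Ruan \cite{ruan95}, it is equivalent to
operator amenability of the Fourier algebra $\mathrm{A}(G)$. Both are
convolution algebras $\Lone(\G)$ of locally compact quantum groups \cite{kv},
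and indeed of Kac algebras \cite{es}. One would like a single theorem that says
when $\Lone(\G)$ is operator amenable.

It is necessary that $\G$ be amenable and co-amenable. Whether this suffices
for Kac algebras is a question that goes back to Ruan \cite{ruan96}, who showed
that it does in the compact and in the discrete case. In general, sufficiency
has been obtained under additional quasi-centrality hypotheses, by Ruan and
G.\ Xu \cite{ruanxu} and by B.\ Willson \cite{willson}. In the other direction,
M.\ Caspers, H.\ H.\ Lee and \'E.\ Ricard \cite{clr} proved that a compact
quantum group with operator amenable convolution algebra must be a Kac algebra,
and J.\ Crann \cite{crann} proved the same for discrete quantum groups. These
results led to the following statement (see \cite{clr,crann}).

\begin{conjecture}
For a locally compact quantum group $\G$, the algebra $\Lone(\G)$ is operator
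amenable if and only if $\G$ is an amenable and co-amenable Kac algebra.
\end{conjecture}

It holds for groups, for their duals, and for all compact and all discrete
quantum groups. To our knowledge, neither implication has been decided in
general.

V.\ Runde and N.\ Spronk \cite{rs}
refuted another conjecture suggested by duality, namely that the
Fourier--Stieltjes algebra of $G$ is operator amenable only for compact $G$.
They tested it on groups like Fell's group $\Z_p^\times\ltimes\Q_p$
\cite{baggett}. Here the orbits in the dual of the normal subgroup are open,
apart from one fixed point. As a result, the regular representation is
completely reducible, as it is for a compact group, but its constituents are
infinite-dimensional. The group $\Q_p^\times\ltimes\Q_p$ used below shares
these features, whereas the proofs in \cite{clr,crann} rely on the
finite-dimensional blocks that compact and discrete quantum groups possess.

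We use affine groups, which have one fixed point and one further orbit, to
disprove both implications. In Section \ref{sec:twist}, we prove that every
cocycle twist of the Fourier algebra of an amenable group is operator amenable.
For $\Q_p^\times\ltimes\Q_p$, the open orbit provides a twist with unbounded
antipode, and the orbits of Fell's group provide the vectors that detect this.
In Section \ref{sec:bicrossed}, we consider the Kac algebra attached to an exact
factorization $G=HK$ of a countable group. Its amenability and co-amenability
depend only on the factors, but we prove that its convolution algebra is
operator amenable if and only if $G$ itself is amenable. The two notions
separate for $G=\mathrm{PGL}_2(\Q)$ and $K=\Q^\times\ltimes\Q$.

The constructions of these quantum groups are known. The cocycle in Section
\ref{sec:twist} is an analytic form of the Jordanian twist, found over the reals
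by P.\ Stachura \cite{stachura} and treated for groups with an open dual orbit
in \cite{bgnt}; it leads to a quantum $ax+b$ group of Baaj--Skandalis type
\cite{bsv}. Bicrossed products go back to G.\ I.\ Kac \cite{kac}. What is new
here are the results on operator amenability, Theorems \ref{thm:twist} and
\ref{thm:bicrossed}.

\subsection{Definitions and notation}
Let $\G=(M,\Delta)$ be a locally compact quantum group in the von Neumann
algebraic sense \cite{kv}. The predual $\Lone(\G)=M_*$ is a completely
contractive Banach algebra under
$\omega*\omega'=(\omega\otimes\omega')\circ\Delta$, and its operator space
projective tensor square is $(M\vt M)_*$ \cite{er}. We use leg notation
throughout. If $U\in M\vt\mathcal{B}(\mathcal{H})$ is a unitary with
$(\Delta\otimes\id)(U)=U_{13}U_{23}$, then its slices belong to the domain of
the antipode $S$, and
\begin{equation}\label{eq:antipode}
  S\bigl((\id\otimes\omega)(U)\bigr)=(\id\otimes\omega)(U^*)
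  \qquad(\omega\in\mathcal{B}(\mathcal{H})_*);
\end{equation}
see \cite[Theorem 1.6]{woronowicz}. The antipode of a Kac algebra is isometric.

We shall need to amplify maps that are not normal. For a completely bounded map
$\phi:N_1\to N_2$ of von Neumann algebras, the map
$\id\otimes\phi:N\vt N_1\to N\vt N_2$ is defined by
\[
  (\omega\otimes\id)\bigl((\id\otimes\phi)(X)\bigr)
  =\phi\bigl((\omega\otimes\id)(X)\bigr)\qquad(\omega\in N_*),
\]
and similarly if $\phi$ acts on another leg. This respects composition. It also
commutes with normal completely bounded maps on the other legs, and
$\id\otimes\phi$ is unital and completely positive (u.c.p.) if $\phi$ is. If $P$
is a u.c.p.\ map and $\iota$ is a unital $^*$-homomorphism with
$P\circ\iota=\id$, then the range of $\iota$ lies in the multiplicative domain
of $P$, so that
\begin{equation}\label{eq:mult}
  P\bigl(\iota(a)X\iota(b)\bigr)=aP(X)b.
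\end{equation}

The quantum group $\G$ is \emph{amenable} if there is a state $m$ on $M$ with
$(\id\otimes m)\Delta(x)=m(x)1$ for $x\in M$. It is \emph{co-amenable} if
$\Lone(\G)$ has a bounded approximate identity. A bounded one-sided approximate
identity is enough for this, and there is then a two-sided one consisting of
states \cite[Theorem 3.1]{bt}, \cite{hnr}. Passing to weak$^*$ limits, we can
put this as follows. If some state $\varepsilon$ on $M$ satisfies one of the
identities
\begin{equation}\label{eq:counit}
  (\varepsilon\otimes\id)\circ\Delta=\id=(\id\otimes\varepsilon)\circ\Delta,
\end{equation}
then some state satisfies both.

By \cite{ruan95}, operator amenability is equivalent to the existence of a
bounded approximate diagonal in the operator space projective tensor square, and
also to that of a virtual diagonal. For $\Lone(\G)$, a \emph{virtual diagonal}
is a functional $D\in(M\vt M)^*$ such that
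\begin{equation}\label{eq:diag}
  (\id\otimes D)\circ(\Delta\otimes\id)=(D\otimes\id)\circ(\id\otimes\Delta)
  =:\theta\qquad\text{and}\qquad\theta\circ\Delta=\id.
\end{equation}
In this case, $\varepsilon=D\circ\Delta$ satisfies \eqref{eq:counit}. Since
$D(1)=1$, the functional $D$ has norm $1$ exactly if it is a state. If there is
a virtual diagonal of this kind, we call $\Lone(\G)$ \emph{$1$-operator
amenable}. The Fourier algebra of an amenable group is $1$-operator amenable
\cite{ruan95}; see also the proof of \cite[Theorem 2.3]{rs}.

\section{An operator amenable algebra beyond the Kac case}\label{sec:twist}

A \emph{cocycle} for $\G=(M,\Delta)$ is a unitary $\Omega\in M\vt M$ with
\begin{equation}\label{eq:cocycle}
  \Omega_{12}\,(\Delta\otimes\id)(\Omega)=\Omega_{23}\,(\id\otimes\Delta)(\Omega).
\end{equation}
We write $\Delta_\Omega=\Omega\Delta(\cdot)\Omega^*$. By a theorem of
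K.\ De Commer \cite{decommer}, $\G_\Omega=(M,\Delta_\Omega)$ is again a locally
compact quantum group.

Fix a prime $p$ and a non-trivial character $\chi$ of $\Q_p$, and normalize Haar
measure so that $\Z_p$ has measure $1$. For $r\in p^{\Z}$, the sphere
$\Sigma_r=\{x\in\Q_p:|x|=r\}$ has measure $cr$, where $c=1-1/p$. These spheres
are the open orbits of Fell's group. Let $G_p=\Q_p^\times\ltimes\Q_p$, with
product $(a,b)(a',b')=(aa',b+ab')$, and represent it on $\Ltwo(\Q_p)$ by
\[
  (\pi(a,b)\zeta)(x)=|a|^{1/2}\chi(bx)\,\zeta(ax).
\]
The next statement is well known. It plays the part that
\cite[Proposition 2.1]{rs} plays for Fell's group.

\begin{proposition}\label{prop:vn}
The assignment $\lambda(g)\mapsto\pi(g)$ extends to an isomorphism of
$\VN(G_p)$ onto $\mathcal{B}(\Ltwo(\Q_p))$.
\end{proposition}

\begin{proof}
By induction in stages, $\lambda$ is the direct integral over $x\in\Q_p$ of the
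representations induced from the characters $b\mapsto\chi(bx)$ of $\Q_p$. The
fixed point $x=0$ is a null set, and the remaining points form one free orbit.
By Mackey's theory, the representations belonging to this orbit are irreducible
and equivalent to $\pi$. Hence $\lambda$ is a multiple of $\pi$.
\end{proof}

Let $\widehat{G}_p$ denote the dual Kac algebra of $G_p$, so that
$\Lone(\widehat{G}_p)=\mathrm{A}(G_p)$. We realize it on
$M=\mathcal{B}(\Ltwo(\Q_p))$, with $\Delta(\pi(g))=\pi(g)\otimes\pi(g)$. For
$u_a=\pi(a,0)$ and for multiplication operators $f\in\Linf(\Q_p)$, we then have
\[
  \Delta(u_a)=u_a\otimes u_a\qquad\text{and}\qquad
  \Delta(f)(x_1,x_2)=f(x_1+x_2).
\]
As $1+x\ne0$ almost everywhere, the function $x\mapsto u_{1+x}$ defines a
unitary $\Omega_p\in\Linf(\Q_p)\vt M$. Explicitly,
\[
  (\Omega_p\zeta)(x_1,x_2)=|1+x_1|^{1/2}\,\zeta\bigl(x_1,(1+x_1)x_2\bigr).
\]

\begin{proposition}\label{prop:unbounded}
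The unitary $\Omega_p$ is a cocycle for $\widehat{G}_p$, and the twisted quantum
group has unbounded antipode.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega_p$. The operator $(\Delta\otimes\id)(\Omega)$ is the
function $(x_1,x_2)\mapsto u_{1+x_1+x_2}$, and $(\id\otimes\Delta)(\Omega)$ is
the function $x_1\mapsto u_{1+x_1}\otimes u_{1+x_1}$. With $y_j=1+x_j$, we have
$1+x_1+y_1x_2=y_1y_2$. Therefore both sides of \eqref{eq:cocycle} send $\zeta$
to
\[
  (x_1,x_2,x_3)\mapsto|y_1|\,|y_2|^{1/2}\,\zeta(x_1,y_1x_2,y_1y_2x_3).
\]
Denote their common value by $Z$, and put $U=\Omega_{21}\Omega^*$. The right
hand side of \eqref{eq:cocycle} shows that
$Z_{312}=\Omega_{12}(\Delta\otimes\id)(\Omega_{21})$, whence
$(\Delta_\Omega\otimes\id)(U)=Z_{312}Z^*$. Since $\Delta$ is cocommutative, the
two sides of \eqref{eq:cocycle} also give $Z_{312}Z_{132}^*=U_{13}$ and
$Z_{132}Z^*=U_{23}$. Thus
\[
  (\Delta_\Omega\otimes\id)(U)=U_{13}U_{23}.
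\]

For distinct $r,s\in p^{\Z}$ with $r,s>1$, let $T_{r,s}$ be the slice of $U$ in
the second leg by the functional
$\langle\,\cdot\,1_{\Sigma_s},1_{\Sigma_r}\rangle$. By \eqref{eq:antipode}, the
antipode $S$ of the twisted quantum group satisfies $S(T_{r,s})=T_{s,r}^*$. We
compute the norms of these operators. We have
\[
  (U\zeta)(x,z)=\frac{|1+z|^{1/2}}{|1+w|^{1/2}}\,
  \zeta\Bigl(w,\frac{z}{1+w}\Bigr),\qquad\text{where }w=(1+z)x.
\]
Substituting $w$ for $z$, we find that $T_{r,s}$ is the integral operator with
kernel
\[
  (x,w)\mapsto\frac{|1+z|^{1/2}}{|x|\,|1+w|^{1/2}}\,
  1_{\Sigma_s}\Bigl(\frac{z}{1+w}\Bigr)1_{\Sigma_r}(z),
  \qquad\text{where }z=\frac{w}{x}-1.
\]
Because $r>1$, the condition $|z|=r$ is equivalent to $|1+z|=r$, that is, to
$|w|=r|x|$. The kernel is therefore non-zero precisely when $|w|=r|x|$ and
$|1+w|=r/s$. The second condition forces $|w|=t$, where $t=\max\{1,r/s\}$. So
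the kernel is $rs^{1/2}/t$ times the indicator function of
$\Sigma_{t/r}\times(\Sigma_{r/s}-1)$, and
\[
  \|T_{r,s}\|=\frac{rs^{1/2}}{t}\Bigl(\frac{ct}{r}\cdot\frac{cr}{s}\Bigr)^{1/2}
  =\frac{cr}{t^{1/2}}.
\]
For $s>r$, this yields $\|T_{r,s}\|=cr$ and $\|T_{s,r}\|=c(rs)^{1/2}$.
Consequently, $\|S(T_{r,s})\|/\|T_{r,s}\|=(s/r)^{1/2}$, which is unbounded.
\end{proof}

Twisting has thus destroyed the Kac property. We show next that it cannot
destroy $1$-operator amenability. The argument applies to any quantum group and
requires no continuity of the cocycle.

\begin{theorem}\label{thm:twist}
Let $\Omega$ be a cocycle for a locally compact quantum group $\G$. If
$\Lone(\G)$ is $1$-operator amenable, then so is $\Lone(\G_\Omega)$.
\end{theorem}

\begin{proof}
Let $D$ be a state satisfying \eqref{eq:diag}. Then $\theta$ is u.c.p., and
$\varepsilon=D\circ\Delta$ is a state satisfying \eqref{eq:counit}.
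Coassociativity, applied to each of the two expressions for $\theta$, gives
\begin{equation}\label{eq:equiv}
  (\id\otimes\theta)\circ(\Delta\otimes\id)=\Delta\circ\theta
  =(\theta\otimes\id)\circ(\id\otimes\Delta).
\end{equation}
By \eqref{eq:cocycle}, we have
$\Omega_{23}^*\Omega_{12}=(\id\otimes\Delta)(\Omega)(\Delta\otimes\id)(\Omega)^*$.
For $X\in M\vt M$ and $X'=\Omega^*X\Omega$, it follows that
\begin{align}
  \Omega_{23}^*\,(\Delta_\Omega\otimes\id)(X)\,\Omega_{23}
  &=(\id\otimes\Delta)(\Omega)\,(\Delta\otimes\id)(X')\,
    (\id\otimes\Delta)(\Omega)^*,\label{eq:left}\\
  \Omega_{12}^*\,(\id\otimes\Delta_\Omega)(X)\,\Omega_{12}
  &=(\Delta\otimes\id)(\Omega)\,(\id\otimes\Delta)(X')\,
    (\Delta\otimes\id)(\Omega)^*.\label{eq:right}
\end{align}

We first transport $\theta$. Define $\theta_\Omega(X)=\theta(\Omega^*X\Omega)$.
This map is u.c.p., and $\theta_\Omega\circ\Delta_\Omega=\id$. The u.c.p.\ map
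$\id\otimes\theta$ is a left inverse of $\id\otimes\Delta$. Applying it to
\eqref{eq:left} and using \eqref{eq:mult} and \eqref{eq:equiv}, we obtain
\[
  (\id\otimes\theta_\Omega)(\Delta_\Omega\otimes\id)(X)
  =\Omega\,\bigl((\id\otimes\theta)(\Delta\otimes\id)(X')\bigr)\,\Omega^*
  =\Delta_\Omega(\theta_\Omega(X)).
\]
Applying $\theta\otimes\id$ to \eqref{eq:right}, we obtain in the same way that
\[
  (\theta_\Omega\otimes\id)(\id\otimes\Delta_\Omega)(X)
  =\Delta_\Omega(\theta_\Omega(X)).
\]

Next, we transport $\varepsilon$. Define a u.c.p.\ map $\psi:M\to M$ by
\[
  \psi(x)=(\varepsilon\otimes\id)\bigl(\Omega^*(x\otimes1)\Omega\bigr).
\]
By \eqref{eq:counit}, the u.c.p.\ map $P=\id\otimes\varepsilon\otimes\id$ is a
left inverse of both $\id\otimes\Delta$ and $\Delta\otimes\id$. Let $y\in M$,
and apply $P$ to \eqref{eq:left} with $X=y\otimes1$. By \eqref{eq:mult}, the
result is
\[
  (\id\otimes\psi)(\Delta_\Omega(y))=\Omega X'\Omega^*=y\otimes1.
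\]
Hence, for any state $\omega_0$ on $M$, the state $\omega_0\circ\psi$ satisfies
the second identity in \eqref{eq:counit} for $\Delta_\Omega$. As recalled there,
some state $\varepsilon_\Omega$ then satisfies both.

Finally, put $D_\Omega=\varepsilon_\Omega\circ\theta_\Omega$. This is a state,
and
\[
  (\id\otimes D_\Omega)\circ(\Delta_\Omega\otimes\id)
  =(\id\otimes\varepsilon_\Omega)\circ\Delta_\Omega\circ\theta_\Omega
  =\theta_\Omega.
\]
Likewise, $(D_\Omega\otimes\id)\circ(\id\otimes\Delta_\Omega)=\theta_\Omega$.
Since $\theta_\Omega\circ\Delta_\Omega=\id$, the state $D_\Omega$ is a virtual
diagonal for $\Lone(\G_\Omega)$.
\end{proof}

The group $G_p$ is solvable, so $\mathrm{A}(G_p)$ is $1$-operator amenable.
Together with Propositions \ref{prop:vn} and \ref{prop:unbounded}, the theorem
therefore disproves the ``only if'' part of the conjecture.

\begin{corollary}\label{cor:nonkac}
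For every prime $p$, the twist $\G$ of $\widehat{G}_p$ by $\Omega_p$ is a
locally compact quantum group with unbounded antipode such that $\Lone(\G)$ is
$1$-operator amenable. Its von Neumann algebra is a factor of type
$\mathrm{I}_\infty$.
\end{corollary}

\begin{remark}
The von Neumann algebra of a discrete quantum group is a direct product of
matrix algebras. Corollary \ref{cor:nonkac} shows that Crann's theorem becomes
false if infinite-dimensional type I factors are admitted in their place. This
parallels the passage from compact groups to Fell's group in \cite{rs}.
\end{remark}

\begin{remark}
Theorem \ref{thm:twist} applies to every cocycle on the dual of an amenable
group. In particular, it covers all the quantizations in \cite{bgnt} of amenable
groups with a free dual orbit of full measure.
\end{remark}

\section{Operator amenability of bicrossed products}\label{sec:bicrossed}

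\subsection{The Kac algebra of an exact factorization}
Let $G$ be a countable discrete group with subgroups $H$ and $K$ such that
$G=HK$ and $H\cap K=\{e\}$. For $h\in H$ and $k\in K$, define $h\cdot k\in K$
and $h^k\in H$ by $hk=(h\cdot k)\,h^k$. Associativity gives
\begin{equation}\label{eq:matched}
  h^{kl}=(h^k)^l,\qquad
  (h'h)^k=(h')^{h\cdot k}\,h^k,\qquad
  h\cdot(kl)=(h\cdot k)(h^k\cdot l).
\end{equation}
We identify $K$ with $G/H$. Then $g=ht$, with $h\in H$ and $t\in K$, acts on $K$
by $g\cdot l=h\cdot(tl)$.

Let $p_k$ be the projection of $\ell^2(G)$ onto $\ell^2(kH)$, and put
$v_{h,k}=\lambda(h)p_k$. These partial isometries span a weak$^*$ dense
$^*$-subalgebra of the crossed product $M=\ell^\infty(K)\rtimes H$. The formula
\begin{equation}\label{eq:comult}
  \Delta(v_{h,k})=\sum_{l\in K}v_{h,l}\otimes v_{h^l,\,l^{-1}k}
\end{equation}
defines a comultiplication that makes $M$ a Kac algebra, the \emph{bicrossed
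product} $\G(H,K)$; see \cite{kac,bs,vv}. Its left and right Haar weight is the
trace $x\mapsto\sum_{k\in K}\langle x\delta_k,\delta_k\rangle$. If $H$ and $K$
are amenable, then $\G(H,K)$ and its dual are both amenable and co-amenable
\cite{dqv}.

Let $\omega_{h,k}(x)=\langle x\delta_k,\delta_{hk}\rangle$. This normal
functional has norm $1$, takes the value $1$ at $v_{h,k}$, and vanishes at all
other $v_{h',k'}$. Right translations by $H$ commute with $M$, so the
$\omega_{h,k}$ separate the points of $M$. Hence they span a dense subspace of
$\Lone(\G(H,K))$.

\subsection{The characterization}
We begin with the construction of an approximate diagonal.

\begin{proposition}\label{prop:suff}
If $G$ is amenable, then $\Lone(\G(H,K))$ is $1$-operator amenable.
\end{proposition}

\begin{proof}
Choose non-negative unit vectors $\xi_n\in\ell^2(H)$ that are asymptotically
invariant under $H$, and non-negative unit vectors $f_n\in\ell^1(K)$ that are
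asymptotically invariant under $G$. Put
\[
  a_n(h,l)=\langle\lambda(h)\xi_n,\xi_n\rangle\,f_n(l)^{1/2}f_n(h\cdot l)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
  \|a_n(h,\cdot)-f_n\|_1\to0\qquad(h\in H).
\end{equation}
Let $d_n$ be the normal state on $M\vt M$ given by the unit vector
\[
  \zeta_n=\sum_{h\in H,\ l\in K}\xi_n(h)\,f_n(h\cdot l)^{1/2}\,
  \delta_{hl}\otimes\delta_{h^ll^{-1}}.
\]
By \eqref{eq:matched}, we have $h^l\cdot l^{-1}=(h\cdot l)^{-1}$. So
$v_{h_1,l_1}\otimes v_{h_2,l_2}$ annihilates
$\delta_{hl}\otimes\delta_{h^ll^{-1}}$ unless $l_1=h\cdot l$ and
$l_2=l_1^{-1}$. In that case, the image is
$\delta_{h_1hl}\otimes\delta_{h_2h^ll^{-1}}$. This is one of the basis vectors
in the sum for $\zeta_n$ exactly if $h_2h^l=(h_1h)^l$, that is, if
$h_2=h_1^{l_1}$. Summing over $h$, we get
\[
  d_n(v_{h_1,l_1}\otimes v_{h_2,l_2})=
  \begin{cases}
    a_n(h_1,l_1)&\text{if }(h_2,l_2)=(h_1^{l_1},l_1^{-1}),\\
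    0&\text{otherwise.}
  \end{cases}
\]

Let $h\in H$ and $t\in K$. Evaluating at the operators
$v_{h_1,l_1}\otimes v_{h_2,l_2}$ by means of \eqref{eq:comult}, we find for the
module actions that
\begin{align*}
  \omega_{h,t}\cdot d_n
  &=\sum_{l\in K}a_n(h^t,t^{-1}l)\,\omega_{h,l}\otimes\omega_{h^l,\,l^{-1}t},\\
  d_n\cdot\omega_{h,t}
  &=\sum_{l\in K}a_n(h,l)\,\omega_{h,l}\otimes\omega_{h^l,\,l^{-1}t}.
\end{align*}
The norm of the difference is at most
$\sum_l|a_n(h^t,t^{-1}l)-a_n(h,l)|$. This tends to $0$ by \eqref{eq:close} and
the asymptotic invariance of $f_n$ under $t$. Similarly,
\[
  (d_n\circ\Delta)*\omega_{h,t}=\Bigl(\sum_{l\in K}a_n(h,l)\Bigr)\omega_{h,t}
  \longrightarrow\omega_{h,t}.
\]
By density and boundedness, $(d_n)$ is an approximate diagonal. Any of its
weak$^*$ cluster points is a state and a virtual diagonal.
\end{proof}

For the converse, we have to deal with virtual diagonals that are not positive.
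The following lemma allows us to do so. It is a variant of the criterion of
A.\ Hajian and Y.\ It\^o for the existence of an invariant measure \cite{hi}.

\begin{lemma}\label{lem:overlap}
Let a countable group $G$ act on a set $Y$, and let $\sigma$ be a finite,
positive, finitely additive measure on the subsets of $Y$. Suppose that there is
$\delta>0$ with
\[
  \sigma(E)+\sigma\bigl(g\cdot(Y\setminus E)\bigr)\ge\delta
  \qquad(g\in G,\ E\subseteq Y).
\]
Then $\ell^\infty(Y)$ has a $G$-invariant mean.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a Radon measure on the Stone--\v{C}ech compactification
$\beta Y$. The hypothesis says that the lattice infimum $\sigma\wedge g_*\sigma$
has mass at least $\delta$ for each $g\in G$. Let $\tau=\sum_gb_g\,g_*\sigma$,
with strictly positive summable weights $b_g$. This measure is quasi-invariant.
Let $\kappa$ be the associated unitary representation of $G$ on
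$\Ltwo(\beta Y,\tau)$, and put $\zeta=(d\sigma/d\tau)^{1/2}$. Then
$\kappa(g)\zeta=(dg_*\sigma/d\tau)^{1/2}$, so that
\[
  \langle\kappa(g)\zeta,\zeta\rangle\ge\|\sigma\wedge g_*\sigma\|\ge\delta
  \qquad(g\in G).
\]
The vector $\zeta_0$ of least norm in the closed convex hull of
$\kappa(G)\zeta$ is therefore non-zero, and it is invariant by uniqueness. The
measure $|\zeta_0|^2\,\tau$ is then $G$-invariant, and its normalization is the
required mean.
\end{proof}

\begin{theorem}\label{thm:bicrossed}
Let $G=HK$ be an exact factorization of a countable group. Then
$\Lone(\G(H,K))$ is operator amenable if and only if $G$ is amenable. In this
case, it is $1$-operator amenable.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:suff}, it remains to deduce the amenability of
$G$ from the existence of a virtual diagonal $D$. Let $C=\|D\|$ and
$\varepsilon=D\circ\Delta$.

We first show that $H$ is amenable. By \eqref{eq:comult}, we have
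$(\id\otimes\omega_{h,e})\Delta(v_{h,e})=v_{h,e}$, so that \eqref{eq:counit}
gives
\begin{equation}\label{eq:one}
  \varepsilon(v_{h,e})=\omega_{h,e}(v_{h,e})=1\qquad(h\in H).
\end{equation}
On the range of $p_e$, the operators $v_{h,e}$ form the left regular
representation of $H$. Thus the trivial character of $H$ is continuous for the
reduced $\mathrm{C}^*$-norm, and $H$ is amenable by Hulanicki's theorem.

Next, we extract from $D$ a family of measures on $K=G/H$. For $E\subseteq K$,
write $p_E=\sum_{l\in E}p_l$. For $h\in H$ and $t\in K$, consider the
contraction
\[
  X(h,t,E)=\Delta(v_{h,t})(p_E\otimes1)
  =\sum_{l\in E}v_{h,l}\otimes v_{h^l,\,l^{-1}t}.
\]
Set $m_h(E)=D(X(h,e,E))$. This is a finitely additive complex measure, and
$m_h(K)=1$ by \eqref{eq:one}. Using \eqref{eq:comult} and \eqref{eq:matched}, we
compute that
\begin{align*}
  (\omega_{h,t}\otimes\id\otimes\id)(\Delta\otimes\id)\bigl(X(h,t,tE)\bigr)
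  &=\sum_{l\in tE}v_{h^t,\,t^{-1}l}\otimes v_{h^l,\,l^{-1}t}=X(h^t,e,E),\\
  (\id\otimes\id\otimes\omega_{h,t})(\id\otimes\Delta)\bigl(X(h,t,tE)\bigr)
  &=\sum_{l\in tE}v_{h,l}\otimes v_{h^l,\,l^{-1}}=X(h,e,tE).
\end{align*}
Only normal maps enter into these two identities. By \eqref{eq:diag}, the
functional $D$ takes the same value at their left hand sides. Hence
\begin{equation}\label{eq:shift}
  m_{h^t}(E)=m_h(tE)\qquad(h\in H,\ t\in K,\ E\subseteq K).
\end{equation}

We now dominate all the $m_h$ by a single positive measure. Write
$D=\langle\rho(\cdot)\xi,\eta\rangle$, where $\rho$ is a unital
$^*$-representation of $M\vt M$, not necessarily normal, and
$\|\xi\|^2=\|\eta\|^2=C$. Define
\[
  \sigma(E)=\|\rho(p_E\otimes1)\xi\|^2+\|\rho(p_E\otimes1)\eta\|^2.
\]
Since $X(h,e,E)=(p_{h\cdot E}\otimes1)X(h,e,E)(p_E\otimes1)$, we have
\begin{equation}\label{eq:dom}
  |m_h(E)|^2\le C\sigma(E)\qquad\text{and}\qquad
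  |m_h(E)|^2\le C\sigma(h\cdot E).
\end{equation}

Let $g\in G$ and $E\subseteq K$. Write $g=ht$ with $h\in H$ and $t\in K$, and
put $F=K\setminus E$. By \eqref{eq:shift},
\[
  1=m_{h^t}(E)+m_{h^t}(F)=m_{h^t}(E)+m_h(tF).
\]
Estimate the first term on the right by the first inequality in \eqref{eq:dom},
and the second term by the second. As $h\cdot(tF)=g\cdot F$, this yields
\[
  1\le2C\bigl(\sigma(E)+\sigma(g\cdot F)\bigr).
\]
By Lemma \ref{lem:overlap}, there is a $G$-invariant mean on $\ell^\infty(G/H)$.
Since $H$ is amenable, it follows that $G$ is amenable.
\end{proof}

\subsection{A Kac algebra that is not operator amenable}
All that is needed now is a non-amenable group that factors exactly into two
amenable subgroups.

\begin{example}\label{ex:pgl}
Let $G=\mathrm{PGL}_2(\Q)$, acting on the set of rational lines in
$\Q(i)\cong\Q^2$. The abelian subgroup $H=\Q(i)^\times/\Q^\times$ acts on this
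set simply transitively. The stabilizer $K$ of one line is the affine group
$\Q^\times\ltimes\Q$, which is solvable. Thus $G=HK$ and $H\cap K=\{e\}$. As $G$
contains $\mathrm{PSL}_2(\Z)$, it is not amenable.
\end{example}

This disproves the ``if'' part of the conjecture.

\begin{corollary}\label{cor:kac}
There is a Kac algebra $\G$ with separable predual such that $\G$ and its dual
are both amenable and co-amenable, but $\Lone(\G)$ is not operator amenable.
\end{corollary}

\begin{proof}
Take $\G=\G(H,K)$ for the groups in Example \ref{ex:pgl}, and apply Theorem
\ref{thm:bicrossed}.
\end{proof}

\begin{remark}
An operator biflat algebra with a bounded approximate identity is operator
amenable \cite{ruanxu}. So the algebra in Corollary \ref{cor:kac} is not operator
biflat. The corollary also shows that the additional hypotheses in
\cite{ruanxu,willson} cannot be dropped.
\end{remark}

\begin{remark}
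The algebra in Corollary \ref{cor:kac} splits along orbits, just as the algebras
in \cite{rs} do. By \eqref{eq:comult}, the product
$\omega_{h,t}*\omega_{h',k}$ equals $\omega_{h,tk}$ if $h'=h^t$, and is zero
otherwise. In Example \ref{ex:pgl}, the affine group $K$ has two orbits on $H$,
namely $\{e\}$ and its complement. The fixed point gives a central idempotent
$\omega_{e,e}$ and a decomposition $\Lone(\G)=\ell^1(K)\oplus I$ into closed
ideals, where $I$ belongs to the large orbit. In \cite{rs}, both summands are
operator amenable. Here $\ell^1(K)$ is amenable, and so it is $I$ that fails to
be operator amenable.
\end{remark}

\begin{remark}
We do not obtain a characterization of operator amenability for all locally
compact quantum groups. Theorems \ref{thm:twist} and \ref{thm:bicrossed} suggest
that the correct condition is amenability of the Drinfeld double of $\G$, but we
have no proof of this. Nor do we know whether $\Lone(\G)$ is $1$-operator
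amenable whenever it is operator amenable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs}
S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les
produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{26} (1993), 425--488.

\bibitem{bsv}
S.~Baaj, G.~Skandalis, and S.~Vaes, \emph{Non-semi-regular quantum groups coming
from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem{baggett}
L.~Baggett, \emph{A separable group having a discrete dual space is compact},
J. Funct. Anal. \textbf{10} (1972), 131--148.

\bibitem{bt}
E.~B\'edos and L.~Tuset, \emph{Amenability and co-amenability for locally
compact quantum groups}, Internat. J. Math. \textbf{14} (2003), 865--884.

\bibitem{bgnt}
P.~Bieliavsky, V.~Gayral, S.~Neshveyev, and L.~Tuset, \emph{Quantization of
subgroups of the affine group}, J. Funct. Anal. \textbf{280} (2021), 108844.

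\bibitem{clr}
M.~Caspers, H.~H. Lee, and \'E.~Ricard, \emph{Operator biflatness of the
$L^1$-algebras of compact quantum groups}, J. Reine Angew. Math. \textbf{700}
(2015), 235--244.

\bibitem{crann}
J.~Crann, \emph{Inner amenability and approximation properties of locally
compact quantum groups}, Indiana Univ. Math. J. \textbf{68} (2019), 1721--1766.

\bibitem{decommer}
K.~De Commer, \emph{Galois objects and cocycle twisting for locally compact
quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106.

\bibitem{dqv}
P.~Desmedt, J.~Quaegebeur, and S.~Vaes, \emph{Amenability and the bicrossed
product construction}, Illinois J. Math. \textbf{46} (2002), 1259--1277.

\bibitem{er}
E.~G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford Univ. Press, 2000.

\bibitem{es}
M.~Enock and J.-M. Schwartz, \emph{Kac algebras and duality of locally compact
groups}, Springer, 1992.

\bibitem{hi}
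A.~Hajian and Y.~It\^o, \emph{Weakly wandering sets and invariant measures for a
group of transformations}, J. Math. Mech. \textbf{18} (1969), 1203--1216.

\bibitem{hnr}
Z.~Hu, M.~Neufang, and Z.-J. Ruan, \emph{Multipliers on a new class of Banach
algebras, locally compact quantum groups, and topological centres}, Proc. London
Math. Soc. \textbf{100} (2010), 429--458.

\bibitem{johnson}
B.~E. Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc.
\textbf{127} (1972).

\bibitem{kac}
G.~I. Kac, \emph{Extensions of groups to ring groups}, Math. USSR Sb. \textbf{5}
(1968), 451--474.

\bibitem{kv}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von
Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{ruan95}
Z.-J. Ruan, \emph{The operator amenability of $A(G)$}, Amer. J. Math.
\textbf{117} (1995), 1449--1474.

\bibitem{ruan96}
Z.-J. Ruan, \emph{Amenability of Hopf von Neumann algebras and Kac algebras},
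J. Funct. Anal. \textbf{139} (1996), 466--499.

\bibitem{ruanxu}
Z.-J. Ruan and G.~Xu, \emph{Splitting properties of operator bimodules and
operator amenability of Kac algebras}, Operator theory, operator algebras and
related topics (Timi\c{s}oara, 1996), Theta Found., Bucharest, 1997,
pp.~193--216.

\bibitem{rs}
V.~Runde and N.~Spronk, \emph{Operator amenability of Fourier--Stieltjes
algebras, II}, Bull. London Math. Soc. \textbf{39} (2007), 194--202.

\bibitem{stachura}
P.~Stachura, \emph{On the quantum `$ax+b$' group}, J. Geom. Phys. \textbf{73}
(2013), 125--149.

\bibitem{vv}
S.~Vaes and L.~Vainerman, \emph{Extensions of locally compact quantum groups and
the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\bibitem{willson}
B.~Willson, \emph{A Hilbert space approach to approximate diagonals for locally
compact quantum groups}, Banach J. Math. Anal. \textbf{9} (2015), no.~3,
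248--260.

\bibitem{woronowicz}
S.~L. Woronowicz, \emph{From multiplicative unitaries to quantum groups},
Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
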